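# Groups of type G₂ with the same maximal tori: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beli, Gille and Lee constructed non-isomorphic groups of type $G_2$ over a Laurent series field with coherently equivalent systems of maximal tori. We prove their theorem under weaker hypotheses, using only the Cayley–Dickson formula, the Skolem–Noether theorem and basic facts about tori and valuations. No classification of maximal tori and no embedding criterion is needed. We also give a short independent proof that such pairs of groups exist.

## 1. Introduction

All fields have characteristic different from $2$. We write $K_s$ for a separable closure of $K$.

Let $H,H'$ be $K$-groups of type $G_2$, and let $T\subset H$ be a maximal $K$-torus. A $K$-embedding $T\to H'$ is *coherent* if it extends to an isomorphism $H_{K_s}\to H'_{K_s}$. The two groups have *coherently equivalent systems of maximal tori* if every maximal $K$-torus of each has a coherent embedding in the other. This is the definition of Prasad and Rapinchuk [PR, Def. 9.4]. Their choice of a reference isomorphism is immaterial here, because a group of type $G_2$ is adjoint and has no outer automorphisms.

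### Previous results

Answering a question of A. Rapinchuk, Beli, Gille and Lee [BGL2] showed that such groups need not be isomorphic. Their main theorem (Theorem 3.3 in the arXiv version) is Theorem A below, under the following hypotheses:

> **(H)** The field $k$ contains a primitive 12th root of unity, is 2-special (its absolute Galois group is a pro-2-group), and has cohomological dimension 2. The non-isomorphic quaternion division algebras $Q_1,Q_2$ both contain every quadratic field extension of $k$.

They also give an example over a 2-special field of cohomological dimension 3 (Proposition 3.2), and they note that infinite families exist. Their base fields come from towers in the style of Merkurjev, following [GS, Example 2.1] and [Mey].

Their proof first translates coherence into equality of oriented types of twisted root data [BGL2, §2]. It then applies the description of tori and the embedding criteria of their earlier paper [BGL1, Lemma 4.2.1 and Propositions 4.3.1, 4.4.1, 5.2.6]. The last criterion rests on subgroups of type $A_2$, hermitian forms, and work of Haile, Knus, Rost and Tignol. Fiori [F] and Hooda [Ho] give related descriptions of tori. I know of no other proof of the theorem; later work such as [T] quotes [BGL2].

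### Results

**Theorem A.** *Let $k$ be a field with no field extension of degree 3. Let $Q_1,Q_2$ be non-isomorphic quaternion division $k$-algebras with the same quadratic subfields, up to isomorphism. Put $K=k((t))$ and form the octonion algebras*
$$C_i=Q_{i,K}\oplus Q_{i,K}\,u,\qquad u^2=t.$$

1. *$C_1$ and $C_2$ are non-isomorphic division algebras with the same quadratic subfields. If $-1$ is a square in $k$ and the $Q_i$ contain every quadratic field extension of $k$, then every quadratic field extension of $K$ splits $C_1$ and $C_2$.*
2. *$\operatorname{Aut}(C_1)$ and $\operatorname{Aut}(C_2)$ have coherently equivalent systems of maximal $K$-tori.*

Under (H), the characteristic is not 2 or 3, $-1$ is a square, and $k$ has no cubic extension. So Theorem A contains the whole of [BGL2, Theorem 3.3]. The two groups are non-isomorphic, since an octonion algebra is determined by its automorphism group [KMRT, 26.19].

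**Theorem B.** *Over a suitable field there are infinitely many pairwise non-isomorphic groups of type $G_2$, any two of which have coherently equivalent systems of maximal tori.*

### What is new

The weaker hypotheses of Theorem A are new. The statement of Theorem B is due to [BGL2]. The main contribution is the proofs, which rest on three simplifications.

- Coherence is tested on a single element of the torus (Lemma 1). This replaces oriented types.
- A trace computation shows that every maximal torus contains a rational involution (Lemma 2). This replaces the $A_2$-subgroups, the hermitian forms and the cubic embedding criterion. What remains is to move two quaternions from one octonion algebra to the other (Lemma 3).
- Theorem B follows from the fact that one conjugacy class has points over two different function fields. This argument uses no description of the tori.

Scaled trace forms, and the classical formula for the stabilizer of a quaternion subalgebra [SV, §2.1], also appear in [BGL1, BGL2]. No result of those two papers is used here.

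Sections 2 and 3 are the complete proof of Theorem A. Section 4 proves Theorem B, using only Lemma 1 from Section 2. Section 5 shows that (H) can be satisfied, and recovers [BGL2, Proposition 3.2].

## 2. Three lemmas

We use the following textbook facts [SV, Chapters 1–2]. An octonion algebra $C$ is a division algebra exactly when its norm $N$ is anisotropic; otherwise it is split. The group $\operatorname{Aut}(C)$ is simple of type $G_2$, so has rank 2, and it preserves $N$. If $D\subsetneq C$ is a composition subalgebra and $u\in D^\perp$ has $\mu:=u^2=-N(u)\neq0$, then $D\oplus Du$ is a composition subalgebra, with
$$(x+yu)(x'+y'u)=(xx'+\mu\,\bar y'y)+(y'x+y\bar x')u,\qquad N(x+yu)=N(x)-\mu N(y).\tag{1}$$

In this section $C,C'$ are octonion division algebras over an infinite field $K$. Put $H=\operatorname{Aut}(C)$, $H'=\operatorname{Aut}(C')$ and $\Gamma=\operatorname{Gal}(K_s/K)$, and let $T\subset H$ be a maximal $K$-torus.

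We say that $g\in H(K)$ *transfers to $C'$* if there is an algebra isomorphism $\Phi:C_{K_s}\to C'_{K_s}$ with $\Phi g\Phi^{-1}\in H'(K)$.

**Lemma 1.** *If every element of $T(K)$ transfers to $C'$, then $T$ has a coherent embedding in $H'$.*

*Proof.* This is the standard argument with a strongly regular element. Since $T(K)$ is Zariski dense in $T$ [B, 18.3], some $g\in T(K)$ lies in the kernel of no root and is fixed by no nontrivial element of the Weyl group. The first condition makes $T$ the identity component of the centralizer of $g$. The second then shows that the centralizer is $T$.

Choose $\Phi$ with $\Phi g\Phi^{-1}\in H'(K)$. For $\sigma\in\Gamma$, the automorphism $\Phi^{-1}\circ{}^\sigma\Phi$ commutes with $g$, so it lies in $T(K_s)$. Hence conjugation by $\Phi$ and conjugation by ${}^\sigma\Phi$ agree on $T$. Thus the isomorphism $h\mapsto\Phi h\Phi^{-1}$ restricts to an embedding of $T$ defined over $K$. ∎

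**Lemma 2.** *Suppose that $L^\times=K^\times L^{\times2}$ for every separable cubic field extension $L/K$. Then $T(K)$ contains an element of order 2.*

*Proof.* The group $T(K_s)$ has exactly three elements $\tau_1,\tau_2,\tau_3$ of order 2, and their product is 1. Suppose that $\Gamma$ fixes none of them. Then it permutes them transitively, and the stabilizer of $\tau_1$ corresponds to a cubic field $L$.

Let $V_i\subset C_{K_s}$ be the subspace on which $\tau_i$ acts as $1$ and the other two act as $-1$. These joint eigenspaces of isometries are independent and pairwise orthogonal, and $\Gamma$ permutes them as it permutes the $\tau_i$. They are nonzero, because $V_2\oplus V_3$ is the $(-1)$-eigenspace of $\tau_1\ne1$.

By Galois descent, $V_1$ contains a nonzero vector $v\in C_L$. Choose $z\in L^\times$ with $\operatorname{Tr}_{L/K}(z)=0$. By hypothesis, we can multiply $v$ by an element of $L^\times$ so that $N(v)\in Kz$. Let $v_i\in V_i$ be the three conjugates of $v$. Then $w=v_1+v_2+v_3$ is a nonzero element of $C$, and
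$$N(w)=N(v_1)+N(v_2)+N(v_3)=\operatorname{Tr}_{L/K}N(v)=0.$$
This is impossible in a division algebra. ∎

**Lemma 3.** *Suppose that every quadratic subfield of $C$ embeds in $C'$. If $g\in H(K)$ commutes with an element $\tau\in H(K)$ of order 2, then $g$ transfers to $C'$.*

*Proof.* Let $D$ be the subalgebra fixed by $\tau$, and choose $u\neq0$ in the $(-1)$-eigenspace $D^\perp$. Right multiplication by $u$ is injective and exchanges the two eigenspaces. So $D$ is a quaternion algebra and $C=D\oplus Du$. By (1), any $a,b\in D^\times$ with $N(a)=N(b)$ define an automorphism
$$g_{a,b}(x+yu)=axa^{-1}+(bya^{-1})u.$$

The automorphism $g$ preserves $D$ and $Du$. By Skolem–Noether, it acts on $D$ as conjugation by some $a\in D^\times$. Also $g(u)=pu$ for some $p\in D$ with $N(p)=1$. By (1), $g=g_{a,b}$ with $b=pa$.

Each of $a,b$ lies in a quadratic subfield of $C$. Embed these two fields in $C'$, and let $a',b'$ be the images of $a,b$. They lie in a common quaternion subalgebra $D'$. Indeed, take a quadratic subfield $E\ni a'$ and double it by the component of $b'$ in $E^\perp$, or by any nonzero vector of $E^\perp$ if that component vanishes. Write $C'=D'\oplus D'u'$. Since $N(a')=N(b')$, we obtain $g'=g_{a',b'}\in H'(K)$.

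Over $K_s$, both $D$ and $D'$ become $2\times2$ matrix algebras. The elements $a,a'$ are diagonalizable with the same eigenvalues, and so are $b,b'$. Hence there are an isomorphism $f:D_{K_s}\to D'_{K_s}$ and an invertible $r\in D'_{K_s}$ with
$$f(a)=a',\qquad rf(b)=b'r.$$
Scale $r$ so that $N(r)\,u'^2=u^2$. By (1), the map
$$\Phi(x+yu)=f(x)+(rf(y))u'$$
is then an algebra isomorphism $C_{K_s}\to C'_{K_s}$. Finally,
$$\Phi g(x+yu)=a'f(x)a'^{-1}+\bigl(b'rf(y)a'^{-1}\bigr)u'=g'\Phi(x+yu).$$
So $\Phi g\Phi^{-1}=g'$. ∎

## 3. Proof of Theorem A

**Part 1.** Let $Q$ be $Q_1$ or $Q_2$, and let $C$ be the corresponding octonion algebra. Write $w\in C$ as $x+yu$ with $x,y\in Q((t))$, so that $N(w)=N(x)-tN(y)$.

If $x$ has leading term $x_0t^m$, then $N(x)$ has leading term $N(x_0)t^{2m}$. If $y$ has leading term $y_0t^n$, then $tN(y)$ has leading term $N(y_0)t^{2n+1}$. These terms cannot cancel, so $C$ is a division algebra.

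It also follows that the elements with norm in $k[[t]]$ form the ring $Q[[t]]\oplus Q[[t]]u$. Those with norm in $tk[[t]]$ form the ideal $tQ[[t]]\oplus Q[[t]]u$. The quotient is the $k$-algebra $Q$. Thus $C$ determines $Q$, and $C_1\not\cong C_2$.

The quadratic subfields of $C$ are the fields $K(w)$ with $w\ne0$ pure (of trace zero). For such $w$ the component $x$ is pure, and $w^2=-N(w)$. A nonzero Laurent series equals its leading term times a square. So the square classes of the elements $w^2$ are those of
$$x_0^2\quad(x_0\in Q^\times\text{ pure})\qquad\text{and}\qquad tN(y_0)\quad(y_0\in Q^\times).\tag{2}$$
All of these occur, for $w=x_0$ and $w=y_0u$. Both lists depend only on the quadratic subfields of $Q$, because $N(Q^\times)$ is the union of their norm groups. Hence $C_1$ and $C_2$ have the same quadratic subfields.

Now suppose that $-1$ is a square and that $Q$ contains every quadratic extension of $k$. Then $x_0^2$ and $N(x_0)=-x_0^2$ both run over all nonsquares of $k$. Squares are norms of scalars, so $N(Q^\times)=k^\times$. Therefore (2) contains every nontrivial square class of $K$. Every quadratic extension $E/K$ thus embeds in $C$. It splits $C$, since $E\otimes_KE$ has zero divisors.

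**Part 2.** Let $L/K$ be a separable cubic field extension. Since $k$ has no cubic extension, $L/K$ is totally ramified: its residue field is $k$, and $t$ has valuation 3 in $L$.

Take any element of $L^\times$. Multiplying by a power of $t$ and by a square makes it a unit. Multiplying further by an element of $k^\times$ makes its residue 1, and it is then a square by Hensel's lemma. So $L^\times=K^\times L^{\times2}$.

Let $T$ be a maximal $K$-torus of $\operatorname{Aut}(C_1)$. By Lemma 2, $T(K)$ contains an element of order 2. By Part 1 and Lemma 3, every element of $T(K)$ transfers to $C_2$. By Lemma 1, $T$ has a coherent embedding in $\operatorname{Aut}(C_2)$. The same holds with the indices exchanged. ∎

## 4. Proof of Theorem B

From now on the characteristic is 0, and $F(q)$ denotes the function field of the projective quadric $q=0$. We use four classical results.

- **(F1)** Quaternion and octonion algebras are determined by their norm forms, which are exactly the 2-fold and 3-fold Pfister forms [KMRT, §33.C].
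- **(F2)** Isotropic Pfister forms are hyperbolic, and similar Pfister forms are isometric. If an anisotropic Pfister form $\pi$ becomes isotropic over $F(q)$, where $q$ is nondegenerate and $\dim q\ge\dim\pi\ge4$, then $q$ is similar to $\pi$ (the Cassels–Pfister subform theorem) [L, Ch. X, §§1, 4].
- **(F3)** (Lang–Nishimura) If a smooth integral variety with a rational point admits a rational map to a projective variety, then the latter has a rational point [P, Theorem 3.6.11].
- **(F4)** (Steinberg) In a split simply connected semisimple group over a field $M$, every geometric semisimple conjugacy class defined over $M$ has an $M$-point [St, Theorem 1.7].

Fix $n\in\{2,3\}$; the case $n=2$ is used only in Section 5. Put $\kappa=\mathbb C(z)$, which has infinitely many square classes, and $F_0=\kappa(x_1,\dots,x_{n-1})$. For $c\in\kappa^\times$, let $A_c$ be the composition algebra with norm
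$$\pi_c=\langle1,-x_1\rangle\otimes\dots\otimes\langle1,-x_{n-1}\rangle\otimes\langle1,-c\rangle.$$
In the Witt ring, $\pi_c-\pi_d=\langle d\rangle\pi_{cd}$. So over any extension of $F_0$,
$$A_c\cong A_d\iff\pi_c\cong\pi_d\iff\pi_{cd}\text{ is isotropic}.\tag{3}$$

Call an extension of $F_0$ *good* if $\pi_c$ is anisotropic over it for every nonsquare $c\in\kappa^\times$. The field $F_0$ is good, by comparing leading terms in each $x_j$ as in Section 3. The union of a chain of good fields is good.

The next lemma is the usual construction of an existentially closed field. It plays the role of Merkurjev's towers.

**Lemma 4.** *There is a good field $F$ such that every finite system of polynomial equations over $F$ that is solvable in a good extension of $F$ is solvable in $F$.*

*Proof.* Given a good field $F_m$, well-order the finite systems over $F_m$ and treat them in turn. If the current system is solvable in a good extension of the current field, adjoin such a solution. Take unions at limit stages, and call the resulting good field $F_{m+1}$. Put $F=\bigcup_mF_m$.

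Any finite system over $F$ is defined over some $F_m$. If it is solvable in a good extension of $F$, then that extension was available when its turn came. So a solution was adjoined. ∎

*Proof of Theorem B.* Take $n=3$ and $F$ as in Lemma 4. Put $H_c=\operatorname{Aut}(A_{c,F})$, where $c$ runs over representatives of the nontrivial square classes of $\kappa$. By (3), the $A_{c,F}$ are pairwise non-isomorphic division algebras. So the groups $H_c$ are pairwise non-isomorphic.

Let $c\neq d$ be two representatives, and let $g\in H_c(F)$ be semisimple. Let $X\subset H_d$ consist of the elements $\Phi g\Phi^{-1}$, where $\Phi$ runs over the isomorphisms $A_c\to A_d$ over $\bar F$. This is a Galois-stable semisimple conjugacy class. It is therefore a closed, smooth, geometrically integral $F$-subvariety of $H_d$. By Lemma 1 it suffices to show that $X(F)\ne\emptyset$. By Lemma 4, applied to the generic point of $X$, it suffices to show that $F(X)$ is good.

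The variety $X$ has a point over each of two fields:

- over $F(\pi_{cd})$, because $A_c\cong A_d$ there, by (3);
- over $F(\pi_d)$, because $H_d$ splits there and (F4) applies.

Suppose that $\pi_e$ is isotropic over $F(X)$ for some nonsquare $e\in\kappa^\times$. Then $X$ has a rational map to the quadric $\pi_e=0$. By (F3), $\pi_e$ is isotropic over both $F(\pi_{cd})$ and $F(\pi_d)$. By (F2),
$$\pi_{cd}\cong\pi_e\cong\pi_d\quad\text{over }F.$$
By (3), $\pi_c$ is then isotropic over $F$, contradicting the goodness of $F$. Hence $F(X)$ is good. ∎

## 5. The side conditions in [BGL2]

Neither proof above uses this section.

**Proposition 5.** *For $n\in\{2,3\}$, the field $F$ of Lemma 4 has the following properties.*

1. *$F$ is 2-special.*
2. *For each nonsquare $c\in\kappa^\times$, the algebra $A_{c,F}$ contains every quadratic field extension of $F$.*
3. *$F$ has cohomological dimension $n$.*

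*Proof.* We apply Lemma 4 to the kinds of extension used in [GS] and in the appendix of [BGL2].

1. Anisotropic forms stay anisotropic in extensions of odd degree, by Springer's theorem [L, VII.2.7]. So such an extension of $F$ is good. The minimal polynomial of a primitive element then has a root in $F$, and the extension is trivial. By Sylow's theorem, $F$ is 2-special.

2. Write $\pi_c=\langle1\rangle\perp\pi_c'$, and let $\delta\in F^\times$ be a nonsquare. The form $q=\pi_c'\perp\langle\delta\rangle$ has dimension $2^n$ and determinant $\delta$, so it is similar to no $\pi_e$. By (F2), $F(q)$ is good. The equation $\pi_c'(w)=-\delta$ is solvable in $F(q)$, hence in $F$. A solution is a pure element with $w^2=\delta$.

3. If $q$ is an $(n+1)$-fold Pfister form over $F$, then $F(q)$ is good by (F2). So $q$ has a zero over $F$ with first coordinate 1, and is hyperbolic. Thus $I^{n+1}F=0$, while $I^nF\ne0$ because $F$ is good. As in [BGL2], we invoke the isomorphisms $I^jF/I^{j+1}F\cong H^j(F,\mathbb Z/2)$ of [OVV]. They give $H^n(F,\mathbb Z/2)\ne0$ and $H^{n+1}(F,\mathbb Z/2)=0$. For a 2-special field this means that the cohomological dimension is $n$ [Se, I, §4, Prop. 21]. ∎

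For $n=3$, Proposition 5 and the proof of Theorem B recover [BGL2, Proposition 3.2].

For $n=2$, Proposition 5 gives a field $k\supset\mathbb C$ with infinitely many quaternion algebras, any two of which satisfy (H). Theorem A needs only properties 1 and 2. It therefore yields a second proof of Theorem B, over $k((t))$, which uses neither Steinberg's theorem nor [OVV].
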